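\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\rme{{\rm e}}

\begin{document}

\title[On $b$-ary expansions and the irrationality exponent]{On $b$-ary expansions and the irrationality exponent: a short proof of a theorem of Bugeaud and Kim}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\xi$ be an irrational real number and $b \ge 2$ an integer. Bugeaud and Kim bounded from below, in terms of the irrationality exponent of $\xi$, the number $p(n,\xi,b)$ of distinct blocks of $n$ digits in the $b$-ary expansion of $\xi$. We give a short proof of their theorem by counting blocks of one fixed length. It shows that their bound for the upper limit of $p(n,\xi,b)/n$ already holds for the lower limit. A small supplement raises the bound for the lower limit to $7/6$ when the exponent is $2$.
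\end{abstract}

\maketitle

\section{Introduction and main result}

In all that follows, $b \ge 2$ is an integer and $\xi$ is an irrational real number, written in base $b$ as
$$
\xi = \lfloor \xi \rfloor + \sum_{i \ge 1} \frac{a_i}{b^i}, \qquad a_i \in \{0, 1, \ldots, b-1\}.
$$
The complexity of this expansion is measured by the function
$$
p(n,\xi,b) = \# \{ a_{k+1} \ldots a_{k+n} : k \ge 0 \}, \quad n \ge 1.
$$
As the word $a_1 a_2 \ldots$ is not ultimately periodic, the classical theorem of Morse and Hedlund \cite{MH} gives
\begin{equation}\label{MH}
p(n,\xi,b) \ge n+1, \quad n \ge 1.
\end{equation}

Numbers such as $\sqrt{2}$ and $\rme$ are expected to be normal, hence to have complexity $b^n$, but the known lower bounds are much closer to \eqref{MH}. For algebraic $\xi$, the method of Ferenczi and Mauduit \cite{FM} shows that $p(n,\xi,b) - n$ tends to infinity, and Adamczewski and Bugeaud \cite{AB} proved that $p(n,\xi,b)/n$ does so too. Transcendental numbers can be approached through the following quantity.

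\begin{definition}
We write $\mu(\xi)$, and call irrationality exponent of $\xi$, the infimum of the real numbers $\nu$ such that $|\xi - p/q| \ge q^{-\nu}$ for all but finitely many rational numbers $p/q$.
\end{definition}

One always has $\mu(\xi) \ge 2$. Adamczewski \cite{Ad} showed that $p(n,\xi,b) - n$ tends to infinity whenever $\mu(\xi) = 2$. Bugeaud and Kim \cite[Theorem 1.4]{BK17} then obtained a gain which is linear in $n$, for all exponents below $2.1914\ldots$

\begin{theorem}[Bugeaud and Kim]\label{BK}
If $\mu = \mu(\xi)$ is finite, then
\begin{equation}\label{BKinf}
\liminf_{n \to +\infty} \frac{p(n,\xi,b)}{n} \ge 1 + \frac{1 - 2\mu(\mu-1)(\mu-2)}{\mu^3(\mu-1)}
\end{equation}
and
\begin{equation}\label{BKsup}
\limsup_{n \to +\infty} \frac{p(n,\xi,b)}{n} \ge 1 + \delta(\mu),
\quad \text{where} \quad
\delta(\mu) = \frac{1 - 2\mu(\mu-1)(\mu-2)}{3\mu^3 - 6\mu^2 + 4\mu - 1}.
\end{equation}
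For $\mu = 2$, these bounds are $9/8$ and $8/7$, respectively.
\end{theorem}

For infinite $\mu$, the two bounds, read as limits, are contained in \eqref{MH}. The purpose of this note is to give a short proof of Theorem \ref{BK}, in the following stronger form.

\begin{theorem}\label{main}
If $\mu = \mu(\xi)$ is finite, then
$$
\liminf_{n \to +\infty} \frac{p(n,\xi,b)}{n} \ge 1 + \delta(\mu).
$$
\end{theorem}

This plainly contains \eqref{BKsup}. It also contains \eqref{BKinf} when the common numerator of the two fractions is positive, because their denominators are positive and
$$
\mu^3(\mu-1) = (3\mu^3 - 6\mu^2 + 4\mu - 1) + (\mu-1)^4.
$$
When the numerator is not positive, \eqref{BKinf} follows from \eqref{MH}.

Theorem \ref{main} is proved in Section 3. The only outside result used is \eqref{MH}, and it serves only in the range of exponents where the bounds are trivial.

\section{Further results, comments, and examples}

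The proof in \cite{BK17} goes through a function introduced in \cite{BK19}, namely the length $r(n,\xi,b)$ of the shortest prefix of $a_1 a_2 \ldots$ in which some block of length $n$ occurs twice. Its growth is the subject of \cite[Theorem 2.1]{BK17}. We do not need that result, but we recover it in a few lines.

\begin{theorem}[Bugeaud and Kim]\label{rep}
If $\mu = \mu(\xi)$ is finite, then
$$
\limsup_{n \to +\infty} \frac{r(n,\xi,b)}{n} \ge 2 + \delta(\mu).
$$
\end{theorem}

Let us compare our argument with the earlier ones. In \cite{BK17}, one considers the jumps of $r$, that is, the lengths $n$ with $r(n+1,\xi,b) \ge r(n,\xi,b) + 2$. A five-step analysis of overlapping and commuting words bounds the size of a jump from below. This gives a bound for $p$ just after each jump, which is carried to the other lengths by estimating the distance between consecutive jumps. The sequel \cite{BK25} keeps this plan and sharpens it by means of the Fine--Wilf theorem and a division into four cases. For $\mu = 2$, it gives $8/7$ for the lower limit of $p(n,\xi,b)/n$ and $(1+\sqrt{2})/2$ for the upper limit. Bugeaud, Kaneko and Kim \cite{BKK} raised the latter value to $4/3$ by a long study of the evolution of Rauzy graphs, which does not bound the lower limit. We do not recover these sharper bounds for the upper limit.

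Here we fix an arbitrary $n$, take the first repetition of a block of length $n$, and follow it up to the first digit at which it fails. The blocks which start before the repetition are distinct; these are the blocks counted in \cite{BK17}. Our observation is that many of the blocks which contain the failing digit also occur for the first time, so that they can be added to the count. This works for every $n$, and the study of jumps and the interpolation between them disappear.

Several ingredients are borrowed. Lemma \ref{dio} is the standard passage from a repetition to a rational approximation, as in \cite{FM,AB,Ad} and \cite[Lemma 3.4]{BK17}. The two repetitions used in Lemma \ref{key} correspond to Steps 1 and 3 in the proof of \cite[Theorem 3.3]{BK17}, and they appear also in \cite{BK25}. In place of the theorems on periodic words used there, we need only the fact that two shifts commute, which is the elementary idea behind the theorem of Fine and Wilf \cite{FW}. Counting blocks by their first occurrences is a familiar device; see, for instance, \cite{GSS}.

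\medskip

At the price of a short case distinction, the same count gives more.

\begin{theorem}\label{better}
If $\mu = \mu(\xi)$ is finite, then
$$
\liminf_{n \to +\infty} \frac{p(n,\xi,b)}{n} \ge 1 + \frac{-\mu^3 + 2\mu^2 + \mu - 1}{\mu(\mu-1)(2\mu-1)}.
$$
\end{theorem}

The best earlier bound for the lower limit of which we are aware, that of \cite{BK25}, has the same numerator and a denominator larger by $(\mu-1)^4$. Theorem \ref{better} therefore improves it whenever it is non-trivial, that is, for $\mu < 2.246\ldots$ For example, since $\mu(\rme) = 2$, we get in every base
$$
\liminf_{n \to +\infty} \frac{p(n,\rme,b)}{n} \ge \frac{7}{6}.
$$
The same bound holds for all badly approximable numbers. For any $\varepsilon > 0$, the bound $7/6 - \varepsilon$ holds for $\log(1 + \frac{1}{a})$ when the integer $a$ is large enough, because the irrationality exponent of this number tends to $2$ as $a$ tends to infinity \cite{AR}.

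\section{Proofs}

Fix a real number $\nu > \mu = \mu(\xi)$. Since $\xi$ is irrational, there is $C \ge 0$ such that
\begin{equation}\label{meas}
|\xi - p/q| \ge b^{-C} q^{-\nu} \quad \text{for all integers $p$ and $q \ge 1$}.
\end{equation}
The constants implied by $O(1)$ depend only on $\nu$ and $C$. Put
$$
\theta = \frac{\nu^2}{3\nu^2 - 3\nu + 1}.
$$
Then $0 < \theta < 1$ and, as $3\nu^3 - 6\nu^2 + 4\nu - 1 = (\nu-1)(3\nu^2 - 3\nu + 1)$, we have
\begin{equation}\label{theta}
\theta = \bigl(1 + \delta(\nu)\bigr) (1 - 1/\nu).
\end{equation}

\begin{definition}
Let $s, t, d$ be integers. We say that the interval $(s,t]$ \emph{repeats at distance} $d$ if $1 \le d \le s$ and $a_i = a_{i-d}$ for $s < i \le t$. The interval is allowed to be empty.
\end{definition}

Our first lemma says that a long repetition cannot start early.

\begin{lemma}\label{dio}
If $(s,t]$ repeats at some distance $d$, then $t \le \nu s + C$.
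\end{lemma}

\begin{proof}
We may assume that $t > s$. Cut the expansion of $\xi$ after $a_s$ and continue it by repeating the last $d$ digits forever. We get a rational number $p/q$ with $q = b^{s-d}(b^d - 1) < b^s$. The first $t$ digits are unchanged, so $|\xi - p/q| \le b^{-t}$, and \eqref{meas} gives the result.
\end{proof}

A better bound holds for a block which has two earlier occurrences followed by different digits.

\begin{lemma}\label{key}
Let $k \le m$. If $(k,m]$ repeats at distances $g$ and $h$, and if $a_{m+1-g} \ne a_{m+1-h}$, then $k > \theta m - C$.
\end{lemma}

\begin{proof}
By symmetry, assume that $g < h$. We have $h > m-k$, for otherwise $m+1-g$ and $m+1-h$ would both lie in $(k,m]$, giving
$$
a_{m+1-g} = a_{m+1-g-h} = a_{m+1-h}.
$$
Next,
\begin{align*}
a_{i-g} &= a_i = a_{i-h} && \text{for } k < i \le m, \\
a_{i-h} &= a_i = a_{i-g} = a_{i-g-h} && \text{for } k+g < i \le m.
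\end{align*}
Since $h \le k$, this shows that $(k-g, m-g]$ repeats at distance $h-g$ and that $(k+g-h, m-h]$ repeats at distance $g$. With $D = \nu k - m + C$, Lemma \ref{dio} applied to these two intervals reads
\begin{equation}\label{two}
(\nu-1) g \le D, \qquad (\nu-1) h \le D + \nu g.
\end{equation}
Hence $(\nu-1)^2 (m-k) < (\nu-1)^2 h \le (2\nu-1) D$, that is,
$$
\nu^2 m < (3\nu^2 - 3\nu + 1) k + (2\nu - 1) C.
$$
The lemma follows, since $2\nu - 1 \le 3\nu^2 - 3\nu + 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $n \ge 1$ and write $W_k = a_{k+1} \ldots a_{k+n}$ for $k \ge 0$. Call the index $k$ \emph{new} if $W_k$ differs from $W_0, \ldots, W_{k-1}$. There are exactly $p(n,\xi,b)$ new indices.

Let $j$ be the least index which is not new. Then $(j, j+n]$ repeats at some distance $d$. As $\xi$ is irrational, there is a largest $m$ such that $(j,m]$ repeats at distance $d$. We have $a_{m+1} \ne a_{m+1-d}$ and, by Lemma \ref{dio},
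\begin{equation}\label{jm}
n \le m - j \le (1 - 1/\nu) m + C/\nu.
\end{equation}
We claim that
\begin{equation}\label{claim}
\text{if $k \ge j$ and $(k, m+1]$ repeats at some distance $d'$, then $k > \theta m - C$.}
\end{equation}
This is clear if $k > m$. If $k \le m$, then $(k,m]$ repeats at distances $d$ and $d'$, and $a_{m+1-d'} = a_{m+1} \ne a_{m+1-d}$, so Lemma \ref{key} applies.

If an index $k > m-n$ is not new, then $k \ge j$ and $(k,m+1]$ repeats, being contained in $(k,k+n]$. By \eqref{claim}, every $k$ with $m - n < k \le \theta m - C$ is therefore new. These indices exceed $j$, and $0, \ldots, j-1$ are new as well. Using \eqref{jm} and \eqref{theta}, we obtain
\begin{align*}
p(n,\xi,b) &\ge j + \theta m - (m-n) - O(1) \\
&\ge n + \theta m - (1 - 1/\nu) m - O(1) \\
&= n + \delta(\nu) (1 - 1/\nu) m - O(1).
\end{align*}
If $\delta(\nu) > 0$, a second use of \eqref{jm} gives $p(n,\xi,b) \ge (1 + \delta(\nu)) n - O(1)$. If $\delta(\nu) \le 0$, the same inequality follows from \eqref{MH}. We divide by $n$, let $n$ tend to infinity, and then let $\nu$ tend to $\mu$.
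\end{proof}

Theorem \ref{BK} is now completely proved. For the two results of Section 2, we keep $n, j, d, m$ as above.

\begin{proof}[Proof of Theorem \ref{rep}]
Put $N = m - j + 1$ and $k = r(N,\xi,b) - N$, so that $(k,k+N]$ repeats at some distance. Since $N > n$, the index $k$ is not new. Thus $k \ge j$ and $k + N \ge m+1$. By \eqref{claim}, \eqref{theta} and \eqref{jm},
$$
r(N,\xi,b) - N > \theta m - C \ge (1 + \delta(\nu)) N - O(1).
$$
As $N$ tends to infinity with $n$, and $\nu > \mu$ is arbitrary, the theorem follows.
\end{proof}

\medskip
\noindent {\it Additional comments.}

In \eqref{claim} we used the repetition at distance $d$ only on $(k,m]$. Using it on the whole of $(j,m]$ leads to Theorem \ref{better}. The resulting constant is the one indicated at the end of \cite{BK17} for the upper limit of $r(n,\xi,b)/n - 1$, and the cases below are close to those of \cite[Section 3]{BK25}.

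\begin{proof}[Proof of Theorem \ref{better}]
Suppose that $j \le k \le m$ and that $(k,m+1]$ repeats at distance $d'$. Put $g = \min\{d,d'\}$, $h = \max\{d,d'\}$ and $D = \nu k - m + C$, so that \eqref{two} holds. We show that
\begin{equation}\label{sharp}
(\nu-1)^2 (m-j) \le (2\nu-1) D.
\end{equation}
By \eqref{two}, this is true if $d' > m-j$, so let $d' \le m-j$. Then $d > m-k$, since otherwise $a_{m+1-d} = a_{m+1-d-d'} = a_{m+1-d'}$.

If $(\nu-1) d \le D$, then \eqref{sharp} follows from
$$
(\nu-1) m \le D + \nu(m-k) \le D + \nu d.
$$
Assume therefore that $(\nu-1) d > D$; by \eqref{two}, we have $d' = g$. Put $s = \max\{k, j+g\}$. For $s < i \le m$ we have $a_{i-d} = a_i = a_{i-g} = a_{i-g-d}$, so $(s-d, m-d]$ repeats at distance $g$. Lemma \ref{dio} gives $(\nu-1) d \le D + \nu(s-k)$. This forces $s > k$, hence $s = j+g$, and
$$
(\nu-1)(m-j) \le (\nu-1) d + \nu (k-j) \le D + \nu g.
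$$
Together with $(\nu-1) g \le D$, this proves \eqref{sharp}.

Inequality \eqref{sharp} can be rewritten as $k \ge K$, where
$$
K = \frac{\nu^2 m - (\nu-1)^2 j}{\nu(2\nu-1)} - \frac{C}{\nu} \le m.
$$
As before, every $k$ with $m-n < k < K$ is new. Since $m \le \nu j + C$, we get
\begin{align*}
p(n,\xi,b) \ge j + K - (m-n) - 1
&= n + \frac{(\nu^2 + \nu - 1) j - \nu(\nu-1) m}{\nu(2\nu-1)} - O(1) \\
&\ge n + \frac{-\nu^3 + 2\nu^2 + \nu - 1}{\nu(2\nu-1)} \, j - O(1).
\end{align*}
If the coefficient of $j$ is positive, we insert $j \ge (n-C)/(\nu-1)$, which comes from $j + n \le m \le \nu j + C$. Otherwise we use \eqref{MH}. In both cases we obtain the stated bound with $\nu$ in place of $\mu$, and we let $\nu$ tend to $\mu$.
\end{proof}

\end{document}
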